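\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Picard modular groups beyond the Euclidean case]
{Generators for the Picard modular groups beyond the Euclidean case}
\author{Claude}
\date{Autonomous unpublished manuscript}

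\begin{abstract}
The Picard modular group $PU(2,1;\OO_d)$ is known to be generated by the
stabiliser of infinity and the standard involution when $\OO_d$ is Euclidean.
We determine the index of the subgroup with these generators for every
imaginary quadratic field. It is the whole group for $d=1,2,3,7,11,19$, and it
has infinite index for all other $d$. We also obtain some results of infinite
index in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be a positive square-free integer and let $\OO_d$ be the ring of
integers of $\mathbb{Q}(\sqrt{-d})$. Cohn \cite{Co} proved that the Bianchi
group $PSL_2(\OO_d)$ is generated by its translations and the inversion exactly
when $\OO_d$ is Euclidean, that is, for $d=1,2,3,7,11$. In all other cases these
elements generate a subgroup of infinite index, see \cite{Ni,She}. The Picard
modular group $\Gamma_d=PU(2,1;\OO_d)$ has an analogous subgroup $E_d$,
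generated by the stabiliser of infinity and the involution $I_0$.

The equality $E_d=\Gamma_d$ was proved for $d=3$ by Falbel and Parker \cite{FP},
for $d=1$ in \cite{FFP,FFLP}, and for $d=2,7,11$ by Zhao \cite{Zh}. Zhao
remarked that there is no reason for it to persist for $d=19,43,67,163$, the
other rings of class number one. Presentations in the Euclidean cases were later
given by Mark and Paupert \cite{MP} and by Polletta \cite{Po}, and generation by
reflections was studied in \cite{PWi,MPP}. Deraux and Xu \cite{DX} computed
presentations for $d=19,43,67$, starting from much larger generating sets, and
Young \cite{Yo} has treated sister groups. As far as we know, the index of $E_d$
has not been determined for any non-Euclidean ring.

In this paper we determine it for every $d$. We show that \emph{$E_d=\Gamma_d$
if and only if $d\in\{1,2,3,7,11,19\}$, and that otherwise $E_d$ has infinite
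index.} So Zhao's theorem extends to exactly one non-Euclidean ring, and the
analogue of Cohn's theorem has exactly one exception.

For $d=19$ we use the covering method of \cite{FP,FFP,Zh}. The new step is to
show that certain small isometric spheres belong to elements of $E_{19}$. For
discriminants $D\le-31$ we use a ping-pong argument. This leaves
$d=5,6,15,23$. In these cases we construct a non-constant $E_d$-invariant
plurisubharmonic function, which a lattice cannot have. It is built from
primitives of holomorphic $1$-forms given by theta series. Forms of this kind go
back to Kazhdan \cite{Ka} and Shimura \cite{Shi}, and we derive the
transformation laws that we need directly. The argument is related to the
detection of infinite index by an infinite quotient, see \cite{Sa} and, for
$\Gamma_3$, \cite{PWe}.

\section{Complex hyperbolic space}

\subsection{The Siegel domain}

We give $\C^3$ the Hermitian form
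$\ip{x}{y}=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$. Vectors are columns, although
we write them as rows. The negative lines are spanned by the vectors $(w,z,1)$
with $(w,z)$ in the Siegel domain
$$\fS=\{(w,z)\in\C^2:\ 2\re w+|z|^2<0\}.$$
Put $q_\infty=(1,0,0)$. A null vector $v=(a,b,c)$ with $c\neq0$ defines the
point $(\zeta,t)=(b/c,\,2\im(a/c))$ of the Heisenberg group
$\C\times\mathbb{R}$. We call $|c|^2$ the \emph{depth} of $v$.

\subsection{Isometries}

With $\kappa=(-|\zeta|^2+it)/2$, put
$$T_{(\zeta,t)}=\begin{bmatrix}1&-\bar\zeta&\kappa\\0&1&\zeta\\0&0&1\end{bmatrix},
\qquad R=\begin{bmatrix}1&0&0\\0&-1&0\\0&0&1\end{bmatrix},
\qquad I_0=\begin{bmatrix}0&0&1\\0&-1&0\\1&0&0\end{bmatrix}.$$
These send $(w,z)$ to $(w-\bar\zeta z+\kappa,\,z+\zeta)$, $(w,-z)$ and
$(1/w,-z/w)$ respectively. We also use $J=RI_0$, which reverses the order of the
three coordinates, and $S=-I_0$. The latter is the reflection
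$x\mapsto x-\ip{x}{r}r$ in the vector $r=(1,0,1)$.

\subsection{Isometric spheres}

For a null vector $v$ of depth $N>0$, let $\BB(v)$ be the set of null lines
$\C p$ with $|\ip{p}{v}|<|\ip{p}{q_\infty}|$. If $v$ defines the point
$(\zeta_0,t_0)$, this is the open Cygan ball
\begin{equation}\label{eq:ball}
\BB(v)=\left\{(\zeta,t):\
|\zeta-\zeta_0|^4+\bigl(t-t_0+2\im(\zeta\bar\zeta_0)\bigr)^2<4/N\right\}.
\end{equation}
When $v=gq_\infty$, its boundary is the ideal boundary of the isometric sphere
of $g^{-1}$.

\section{The stabiliser of infinity}

\subsection{Generators}

Let $D$ be the discriminant of $\mathbb{Q}(\sqrt{-d})$ and put
$\delta=\sqrt{|D|}$, so that $\im\OO_d=\frac{\delta}{2}\Z$. Write
$\Gamma_\infty$ for the stabiliser of $q_\infty$ in $\Gamma_d$. Thus
$$E_d=\langle\Gamma_\infty,I_0\rangle.$$
We recall the description of $\Gamma_\infty$ (see \cite{Zh,PWi}). If $d\ne1,3$,
the units of $\OO_d$ are $\pm1$, so each element of $\Gamma_\infty$ has the form
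$T_{(\zeta,t)}$ or $T_{(\zeta,t)}R$. The matrix $T_{(\zeta,t)}$ is integral if
and only if $\zeta\in\OO_d$, $t=m\delta$ with $m\in\Z$, and
\begin{equation}\label{eq:integral}
|\zeta|^2\equiv m\pmod 2\ \text{ for odd }D,\qquad
|\zeta|^2\equiv 0\pmod 2\ \text{ for even }D.
\end{equation}
Complex conjugation of matrices preserves $\Gamma_\infty$ and $E_d$.

\subsection{A covering region for $d=19$}\label{sec:region}

Let $d=19$ and $\omega=(1+i\sqrt{19})/2$, so that $\omega^2=\omega-5$. The group
$\Gamma_\infty$ is generated by $R$, $R_2=T_{(1,\delta)}R$ and
$R_3=T_{(\omega,\delta)}R$, because $R_2^2=T_{(0,2\delta)}$. We use coordinates
$(x,y,\tau)$ given by
$$\zeta=x+iy\sqrt{19},\qquad t=\tau\sqrt{19}.$$
Let $\Delta$ be the group generated by $\Gamma_\infty$ and complex conjugation.
The images of $(x,y,\tau)$ under $R$, conjugation, $R_3$ and $R_2^2$ are
\begin{equation}\label{eq:sym}
(-x,-y,\tau),\quad (x,-y,-\tau),\quad
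(\tfrac12-x,\tfrac12-y,\tau+1-x+y),\quad (x,y,\tau+2).
\end{equation}
Define three convex quadrilaterals in the $(x,y)$-plane by their vertices:
\begin{align*}
\Pi_1&:\ (0,0),\ (0.5,0),\ (0.5,0.09),\ (0,0.11),\\
\Pi_2&:\ (0,0.11),\ (0.5,0.09),\ (0.5,0.2),\ (0,0.2),\\
\Pi_3&:\ (0,0.2),\ (0.25,0.2),\ (0.25,0.3),\ (0,0.3).
\end{align*}

\begin{lemma}\label{lem:region}
Every $\Delta$-orbit in the Heisenberg group meets
$(\Pi_1\cup\Pi_2\cup\Pi_3)\times[0,2]$.
\end{lemma}

\begin{proof}
Translations and sign changes bring $(x,y)$ into $[0,\frac12]^2$. This square is
the union of the $\Pi_j$ and their images under
$(x,y)\mapsto(\frac12-x,\frac12-y)$. Finally reduce $\tau$ modulo $2$.
\end{proof}

\section{The method and the results}

We use one criterion for equality and one for infinite index. The first is the
usual descent.

\begin{lemma}\label{lem:descent}
Let $G'\subset G$ be subgroups of $\Gamma_d$ with
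$G\cap\Gamma_\infty\subset G'$. Suppose that every point of the orbit
$Gq_\infty$, other than $q_\infty$, lies in $\BB(hq_\infty)$ for some
$h\in G'\setminus\Gamma_\infty$. Then $G'=G$.
\end{lemma}

\begin{proof}
In a given coset of $G'\backslash G$, choose $g$ for which the integer
$|\ip{gq_\infty}{q_\infty}|^2$ is least. If it is positive, then
$gq_\infty\in\BB(hq_\infty)$ for some $h\in G'$, and $h^{-1}g$ gives a smaller
value. So it is zero, and $g\in G\cap\Gamma_\infty\subset G'$.
\end{proof}

The second is a form of Koecher's principle. We state it for the Siegel domain
of any dimension $n\ge2$, where $z\in\C^{n-1}$.

\begin{lemma}\label{lem:max}
A continuous plurisubharmonic function $\psi$ on $\fS$ which is invariant under
a lattice in $PU(n,1)$, $n\geq2$, is constant.
\end{lemma}

\begin{proof}
There is an invariant family of disjoint open horoballs whose complement has
compact quotient \cite{GR}. On this complement $\psi$ attains a maximum $M$.
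After an isometry, any one of the horoballs is $\{2\re w+|z|^2<-1\}$. Its slices
$w=\text{constant}$ are bounded balls in $\C^{n-1}$ with boundary on the
horosphere, so $\psi\le M$ on them. Hence $\psi$ attains its maximum on $\fS$,
and is constant.
\end{proof}

We shall mostly take $\psi=\sum_j|u_j|^2$, a finite sum with each $u_j$
pluriharmonic. Taking the Laplacian shows that such a $\psi$ is constant only if
every $u_j$ is constant.

Our main result is the following.

\begin{theorem}\label{thm:main}
If $d\in\{1,2,3,7,11,19\}$, then $E_d=PU(2,1;\OO_d)$. For every other positive
square-free $d$, the group $E_d$ has infinite index in $PU(2,1;\OO_d)$.

In particular, with $\omega=(1+i\sqrt{19})/2$, the group $PU(2,1;\OO_{19})$ is
generated by
$$\begin{bmatrix}0&0&1\\0&-1&0\\1&0&0\end{bmatrix},\quad
\begin{bmatrix}1&0&0\\0&-1&0\\0&0&1\end{bmatrix},\quad
\begin{bmatrix}1&1&\omega-1\\0&-1&1\\0&0&1\end{bmatrix},\quad
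\begin{bmatrix}1&\bar\omega&\omega-3\\0&-1&\omega\\0&0&1\end{bmatrix}.$$
\end{theorem}

For large discriminants we also identify $E_d$. Let $H\subset\Gamma_d$ be the
subgroup represented by matrices with entries in $\Z$, and put
$H_\infty=H\cap\Gamma_\infty$.

\begin{theorem}\label{thm:amalgam}
If $|D|\ge31$, then $E_d$ is the amalgamated product
$\Gamma_\infty*_{H_\infty}H$, and the orbit $E_dq_\infty$ is not dense in the
boundary. In particular, $E_d$ has infinite index in $\Gamma_d$.
\end{theorem}

In dimension $n$, let $E_{n,d}\subset PU(n,1;\OO_d)$ be generated by the
stabiliser of $q_\infty$ and the involution $(w,z)\mapsto(1/w,-z/w)$. Xie, Wang
and Jiang \cite{XWJ1,XWJ2} showed that it is the whole group for $n=3$ and
$d=1,3$.

\begin{theorem}\label{thm:higher}
The group $E_{n,d}$ has infinite index in $PU(n,1;\OO_d)$ in each of the
following cases: {\rm(i)} $|D|>32$ and $n\ge2$; {\rm(ii)} $d=11,19$ and $n\ge4$;
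{\rm(iii)} $d=3$ and $n\ge8$.
\end{theorem}

The fields with $|D|<31$ are the five Euclidean ones and those with
$d=5,6,15,19,23$. The Euclidean cases of Theorem \ref{thm:main} are the results
of \cite{FP,FFP,Zh}. Section \ref{sec:spheres} treats $d=19$ and proves Theorem
\ref{thm:amalgam}. Section \ref{sec:theta} treats $d=5,6,15,23$ and proves
Theorem \ref{thm:higher}.

\begin{remark}
The group $E_d$ contains lattices in two opposite maximal unipotent subgroups,
so it is Zariski dense. It is therefore thin whenever it is proper. For $n\ge3$
we do not obtain a complete classification.
\end{remark}

\section{The arrangement of isometric spheres}\label{sec:spheres}

\subsection{The case $\OO_{19}$}

We keep the notation of Section \ref{sec:region}. Call a null vector \emph{good}
if it equals $\pm hq_\infty$ for an integral matrix $h$ representing an element
of $E_{19}$. The set of good vectors is invariant under $\Delta$ and $J$. It
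contains all integral null vectors of depth $1$.

Let $(a,b,c)$ be an integral null vector whose depth is a prime $p\ne19$. Then
$\OO_{19}/(c)=\Z/p$. We say that the vector has \emph{type} $(p,k)$, where
$k\in\Z$, if $b\equiv\pm k\pmod c$.

\begin{lemma}\label{lem:type}
If one vector of type $(p,k)$ is good, then all of them are.
\end{lemma}

\begin{proof}
Take two vectors of this type. After conjugation and a change of sign if
necessary, they have the same $c$. Using $R$ and a translation, we may assume
that they are $(a,b,c)$ and $(a',b,c)$. Both are null, so
$(a-a')\bar c=ij\sqrt{19}$ with $j\in\Z$. Taking norms gives $p\mid j$. Hence
$a-a'\in i\sqrt{19}\,c\,\Z$, and the vectors differ by a vertical translation in
$\Gamma_\infty$.
\end{proof}

\begin{proposition}\label{prop:good}
There are good vectors with the following depths $N$ and coordinates.
{\small
$$\renewcommand{\arraystretch}{1.25}
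\begin{array}{c|c|c|c||c|c|c}
&N&(x,y,\tau)&\text{vector}&&N&(x,y,\tau)\\ \hline
v_0&1&(0,0,0)&(0,0,1)&v_0'&1&(0,0,2)\\
v_1&1&(1,0,1)&(\omega-1,1,1)&v_8&16&(0,0,\frac12)\\
v_2&5&(\frac15,\frac15,\frac65)&(5+\omega,2,1-\omega)&v_9&16&(0,0,\frac32)\\
v_3&7&(\frac3{14},\frac1{14},\frac97)&(5+2\omega,1,2-\omega)
 &v_{10}&16&(-\frac14,\frac14,\frac14)\\
v_4&7&(\frac5{14},\frac3{14},1)&(\omega-6,\omega-2,1+\omega)
 &v_{11}&16&(\frac14,\frac14,\frac34)\\
v_5&7&(\frac9{14},\frac3{14},\frac{11}7)&(5+3\omega,3,2-\omega)
 &v_{12}&16&(-\frac14,\frac14,\frac54)\\
v_6&7&(-\frac17,\frac27,\frac17)&(\omega-1,2+\omega,2-\omega)
 &v_{13}&25&(\frac3{10},\frac3{10},\frac35)\\
v_7&11&(\frac1{11},\frac2{11},\frac{19}{11})&(4\omega-11,\omega-2,2+\omega)
 &v_{14}&25&(\frac15,\frac15,\frac85)
\end{array}$$}
\end{proposition}

\begin{proof}
The element $g=T_{(1,\delta)}I_0\in E_{19}$ acts by
$g(a,b,c)=((\omega-1)a+b+c,\ a-b,\ a)$. Applying it four times to a vector of
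depth $1$ gives
\begin{align*}
(\omega-3,\omega,1)&\mapsto(-1-2\omega,-3,\omega-3)
\mapsto(5,2-2\omega,-1-2\omega)\\
&\mapsto(\omega-4,3+2\omega,5)\mapsto(7-2\omega,-7-\omega,\omega-4).
\end{align*}
The last vector has type $(17,6)$. Now consider the following null vectors.
$$\begin{array}{c|c|c}
v&\text{type of }v&\text{type of }Jv\\ \hline
(2-\omega,\ 2\omega-2,\ \omega-4)&(17,6)&(7,2)\\
(-2-\omega,\ 3+\omega,\ 1+\omega)&(7,2)&(11,1)\\
(1-\omega,\ 1+\omega,\ 2+\omega)&(11,1)&(5,2)\\
(1+\omega,\ 2+\omega,\ -\omega)&(5,2)&(7,1)\\
(1+\omega,\ 3-\omega,\ -\omega)&(5,2)&(7,3)
\end{array}$$
By Lemma \ref{lem:type}, applied row by row, all these types are good. The
vector $v_2$ has type $(5,2)$, the vector $v_3$ has type $(7,1)$, and
$v_4,v_5,v_6$ have type $(7,3)$.

Next, $g^3q_\infty=(4,-2\omega,-2-\omega)$ has type $(11,4)$, as does $v_7$. The
vector $Jg^3q_\infty$ has depth $16$ and coordinates
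$(-\frac14,-\frac14,-\frac14)$. By \eqref{eq:sym}, its $\Delta$-orbit supplies
$v_{10},v_{11},v_{12}$.

For the remaining vectors put $\rho=(\omega,0,2)$, so that
$\ip{\rho}{\rho}=2$, and let $s(x)=x-\ip{x}{\rho}\rho$. The null vector
$v=(-1-\omega,\omega,\omega-2)$ has type $(7,2)$, so $v=hq_\infty$ with $h$
representing an element of $E_{19}$. Since $\ip{\rho}{v}=1$, the vector
$h^{-1}\rho-q_\infty$ is integral and null, with last coordinate $1$. It
therefore equals $Tv_0$ for a translation $T\in\Gamma_\infty$. Thus
$\rho=hT(1,0,1)$, and $s=(hT)S(hT)^{-1}$ lies in $E_{19}$.

Now $sq_\infty=-(i\sqrt{19},0,4)$ has depth $16$ and coordinates
$(0,0,\frac12)$. Its $\Delta$-orbit supplies $v_8$ and $v_9$. Finally,
$sv_1=(4+\omega,1,3-2\omega)$ has type $(23,1)$, and so does
$(5,2\omega,-1-2\omega)$. Applying $J$ to the latter gives a good vector of
depth $25$ at $(\frac15,\frac15,-\frac25)$. Its $\Delta$-orbit supplies $v_{13}$
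and $v_{14}$.
\end{proof}

\begin{proposition}\label{prop:cover}
The balls $\BB(v)$ of the vectors in Proposition \ref{prop:good} cover
$(\Pi_1\cup\Pi_2\cup\Pi_3)\times[0,2]$.
\end{proposition}

\begin{proof}
Let $v$ have depth $N$ and coordinates $(x_0,y_0,\tau_0)$. By \eqref{eq:ball},
the ball $\BB(v)$ is given by $\tau_v^-<\tau<\tau_v^+$, where
\begin{equation}\label{eq:tau}
\tau_v^\pm(x,y)=\tau_0+2(xy_0-yx_0)\pm\frac1{\sqrt{19}}
\sqrt{\frac4N-\bigl((x-x_0)^2+19(y-y_0)^2\bigr)^2}.
\end{equation}
The radicand is concave. It is therefore positive on a convex set, and on this
set $\tau_v^+$ is concave and $\tau_v^-$ is convex.

The tables below give $1000\tau_v^-$ rounded up and $1000\tau_v^+$ rounded down
at the vertices of each $\Pi_j$. Each entry is a direct evaluation of
\eqref{eq:tau}, and every radicand is positive.
{\small
$$\begin{array}{c|c|c|c|c}
\Pi_1&(0,0)&(0.5,0)&(0.5,0.09)&(0,0.11)\\ \hline
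v_0&-458,\ 458&-455,\ 455&-449,\ 449&-455,\ 455\\
v_8&386,\ 614&401,\ 599&433,\ 567&399,\ 601\\
v_1&603,\ 1397&545,\ 1455&371,\ 1269&419,\ 1141\\
v_3&1116,\ 1456&1189,\ 1525&1147,\ 1490&1066,\ 1411\\
v_9&1386,\ 1614&1401,\ 1599&1433,\ 1567&1399,\ 1601\\
v_0'&1542,\ 2458&1545,\ 2455&1551,\ 2449&1545,\ 2455
\end{array}$$
$$\begin{array}{c|c|c|c|c}
\Pi_2&(0,0.11)&(0.5,0.09)&(0.5,0.2)&(0,0.2)\\ \hline
v_0&-455,\ 455&-449,\ 449&-396,\ 396&-424,\ 424\\
v_1&419,\ 1141&371,\ 1269&204,\ 996&383,\ 817\\
v_4&766,\ 1076&993,\ 1307&899,\ 1244&687,\ 1027\\
v_2&956,\ 1356&1173,\ 1555&1116,\ 1524&916,\ 1324\\
v_5&1331,\ 1529&1513,\ 1827&1356,\ 1701&1170,\ 1458\\
v_{14}&1476,\ 1636&1709,\ 1819&1631,\ 1809&1429,\ 1611\\
v_0'&1545,\ 2455&1551,\ 2449&1604,\ 2396&1576,\ 2424
\end{array}$$
$$\begin{array}{c|c|c|c|c}
\Pi_3&(0,0.2)&(0.25,0.2)&(0.25,0.3)&(0,0.3)\\ \hline
v_0&-424,\ 424&-418,\ 418&-212,\ 212&-237,\ 237\\
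v_6&31,\ 369&184,\ 502&202,\ 541&56,\ 401\\
v_{10}&239,\ 461&383,\ 567&433,\ 617&289,\ 511\\
v_{13}&415,\ 545&550,\ 710&479,\ 661&331,\ 509\\
v_{11}&539,\ 761&661,\ 889&611,\ 839&489,\ 711\\
v_4&687,\ 1027&791,\ 1137&723,\ 1062&624,\ 947\\
v_2&916,\ 1324&1015,\ 1425&980,\ 1380&882,\ 1278\\
v_5&1170,\ 1458&1252,\ 1591&1134,\ 1452&1068,\ 1303\\
v_{12}&1239,\ 1461&1383,\ 1567&1433,\ 1617&1289,\ 1511\\
v_{14}&1429,\ 1611&1529,\ 1711&1500,\ 1660&1405,\ 1555\\
v_7&1553,\ 1829&1644,\ 1919&1643,\ 1884&1550,\ 1796\\
v_0'&1576,\ 2424&1582,\ 2418&1788,\ 2212&1763,\ 2237
\end{array}$$}

Let $u,v$ label consecutive rows of the table for $\Pi_j$. The concave function
$\tau_u^+-\tau_v^-$ is positive at the four vertices, hence on all of $\Pi_j$.
Moreover $\tau_{v_0}^-<0$ and $\tau_{v_0'}^+>2$ on $\Pi_j$. Given
$(x,y,\tau)\in\Pi_j\times[0,2]$, take the first row $v$ with
$\tau_v^+(x,y)>\tau$. Then $\tau_v^-(x,y)<\tau$, so the point lies in $\BB(v)$.
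\end{proof}

By Lemma \ref{lem:region} and these two propositions, the balls of good vectors
cover the Heisenberg group. Lemma \ref{lem:descent} gives
$E_{19}=\Gamma_{19}$.

\subsection{The case $|D|\ge31$}\label{sec:large}

From now on we write $\zeta=x+iy$. A \emph{real ball} is a ball
$\BB(hq_\infty)$ with $h\in H\setminus H_\infty$. It has the form
\begin{equation}\label{eq:realball}
|\zeta-x_0|^4+(t+2x_0y)^2<\varrho^2,\qquad \varrho=2/|c|,
\end{equation}
with $x_0$ real and $c$ a non-zero integer. Either $\varrho\le1$, or
$\varrho=2$ and $x_0\in2\Z$. In the second case we call the ball \emph{large}.

\begin{proposition}\label{prop:disjoint}
Let $|D|\ge31$. If $\BB,\BB'$ are real balls and
$g\in\Gamma_\infty\setminus H_\infty$, then $\BB\cap g\BB'=\emptyset$.
\end{proposition}

\begin{proof}
Since $R\in H_\infty$, we may take $g=T_{(\zeta_0,t_0)}$, with
$(\im\zeta_0,t_0)\ne(0,0)$.

Suppose that $\im\zeta_0\ne0$. The two balls project to open discs in $\C$ of
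radii $\sqrt\varrho$ and $\sqrt{\varrho'}$. Their centres are at least
$\delta/2>1+\sqrt2$ apart, so we may assume that both balls are large. Then the
centres differ by a non-real element of $\OO_d$. Its norm is an integer not less
than $31/4$, hence at least $8$. So the discs are disjoint.

Suppose now that $\zeta_0$ is real, so that $|t_0|\ge\delta$. The map $g$ adds
$t_0$ to the function $t+2xy$. On the ball \eqref{eq:realball} we have
\begin{equation}\label{eq:slab}
|t+2xy|\le|t+2x_0y|+|\zeta-x_0|^2<\sqrt2\,\varrho .
\end{equation}
If the balls meet, it follows that $|t_0|<\sqrt2(\varrho+\varrho')$. This forces
both balls to be large, $|D|=31$ and $|t_0|=\sqrt{31}$. By \eqref{eq:integral},
$\zeta_0$ is odd. The centres $(x_0,0)$ and $(x_1,t_0)$ then satisfy
$|x_0-x_1|=1$, since this difference is odd and less than $2\sqrt2$. At a common
point we would have
$$\sqrt{31}\le|t+2x_0y|+|t-t_0+2x_1y|+2|y|
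<2\sqrt{4-y^4}+y^2+1\le2\sqrt5+1,$$
which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
The balls $\BB(T_{(2k,0)}I_0q_\infty)$, $k\in\Z$, cover the real axis. By Lemma
\ref{lem:descent}, $H=\langle H_\infty,I_0\rangle$. Hence
$E_d=\langle\Gamma_\infty,H\rangle$.

The open set
$\Omega=\{|\zeta|<\frac1{10},\ |t-\frac\delta2|<\frac1{10}\}$ misses every
$\Gamma_\infty$-image of a real ball. Indeed, an image meeting $\Omega$ would
have centre $(x_1,t_1)$ with $x_1$ real, $|x_1|<2$ and $t_1\in\delta\Z$. But
then $|t-t_1+2x_1y|>(\delta-1)/2>2$ on $\Omega$.

For a null vector $p$ put $\eta(p)=|\ip{p}{q_\infty}|$. This is
$\Gamma_\infty$-invariant. Let $h\in H\setminus H_\infty$, and suppose that
$\eta(p)>0$ and that $p$ lies outside the closure of $\BB(h^{-1}q_\infty)$. Then
$$\eta(hp)>\eta(p)=|\ip{hp}{hq_\infty}|,$$
so $hp\in\BB(hq_\infty)$. By Proposition \ref{prop:disjoint}, for any
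$g\in\Gamma_\infty\setminus H_\infty$ the point $ghp$ lies outside the closure
of every real ball.

Now let $\gamma=g_kh_k\cdots g_1h_1g_0$, where $k\ge1$,
$h_j\in H\setminus H_\infty$, $g_j\in\Gamma_\infty$, and $g_j\notin H_\infty$
for $0<j<k$. By induction, $\eta(\gamma p)>\eta(p)$ for $p\in\Omega$. Hence
$\gamma\ne1$, which proves the decomposition. It also follows that no element of
$E_d$ sends a point of $\Omega$ to $q_\infty$. Every boundary orbit of a lattice
is dense, so $E_d$ has infinite index.
\end{proof}

\section{The construction of invariant functions}\label{sec:theta}

\subsection{Theta series}

Put $[\lambda,\mu]=\im(\lambda\bar\mu)$. For an entire function $f$ define
$$(U_\mu f)(z)=e^{-\pi z\bar\mu-\pi|\mu|^2/2}f(z+\mu).$$
Then
\begin{equation}\label{eq:heis}
U_\mu U_\nu=e^{-\pi i[\mu,\nu]}U_{\mu+\nu}.
\end{equation}
Let $\Lambda\subset\C$ be a lattice of covolume $1$. Let
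$\varepsilon:\Lambda\to\{\pm1\}$ satisfy
$\varepsilon(\mu+\nu)=(-1)^{[\mu,\nu]}\varepsilon(\mu)\varepsilon(\nu)$. There
are four such maps, all trivial on $2\Lambda$. We use the following classical
facts about the four Jacobi theta functions (see \cite{Mu} for this
normalisation). Up to a scalar, there is a unique entire $\vartheta\ne0$ with
$$U_\mu\vartheta=\varepsilon(\mu)\vartheta\qquad(\mu\in\Lambda),$$
and its zeros are simple. If $\varepsilon=-1$ on $\Lambda\setminus2\Lambda$,
this function is odd. We then call it $\sigma$ and normalise it by
$\sigma'(0)=1$. In the other three cases it is even, so $\vartheta(0)\ne0$.

For a non-zero ideal $\fa\subset\OO_d$ of norm $N\fa$, put
$$\Lambda_\fa=\Bigl(\frac{2}{\delta\,N\fa}\Bigr)^{1/2}\fa,\qquad
Q(\lambda)=\frac\delta2|\lambda|^2 .$$
Then $\Lambda_\fa$ is an $\OO_d$-module of covolume $1$. If $\lambda$
corresponds to $\xi\in\mathbb{Q}(\sqrt{-d})$ under this scaling, then
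$Q(\lambda)=|\xi|^2/N\fa$.

Each $f=U_\mu\vartheta$, $\mu\in\C$, satisfies $|f(z)|\le Ce^{\pi|z|^2/2}$,
because $|f(z)|e^{-\pi|z|^2/2}$ is periodic. For such $f$ define holomorphic
functions on $\fS$ by
$$\phi_{\lambda,f}(w,z)=\lambda^{-1}f(\lambda z)\,e^{\pi|\lambda|^2w}
\quad(\lambda\ne0),\qquad \phi_{0,f}(w,z)=f'(0)z .$$
For every $\lambda$, including $0$, we have
\begin{equation}\label{eq:dphi}
\dd\phi_{\lambda,f}=e^{\pi|\lambda|^2w}
\bigl(f'(\lambda z)\,\dd z+\pi\bar\lambda f(\lambda z)\,\dd w\bigr).
\end{equation}
Since $2\re w+|z|^2<0$, these expressions and their derivatives have Gaussian
decay in $\lambda$, locally uniformly on $\fS$. This justifies all the
summations below. Direct substitution gives
\begin{equation}\label{eq:transl}
\phi_{\lambda,f}\circ T_{(\zeta,t)}
=e^{\pi it|\lambda|^2/2}\,\phi_{\lambda,\,U_{\lambda\zeta}f}
\qquad(\lambda\ne0).
\end{equation}
We use the Fourier transform
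$\hat h(\mu)=\int_\C h(\lambda)e^{2\pi i[\lambda,\mu]}\,\dd A(\lambda)$, where
$\dd A$ is area measure. For this transform every lattice of covolume $1$ is
self-dual.

\begin{lemma}\label{lem:fourier}
{\rm(i)} Let $g$ be entire with $|g(\lambda)|\le Ce^{\pi\beta|\lambda|^2}$,
where $0\le\beta<-\re w$. The Fourier transform of
$g(\lambda)e^{\pi w|\lambda|^2}$ is $-w^{-1}g(\mu/w)e^{\pi|\mu|^2/w}$.

{\rm(ii)} At each point of $\fS$, the Fourier transform of
$\lambda\mapsto\dd\phi_{\lambda,f}$ is $\mu\mapsto-\dd(\phi_{\mu,f}\circ J)$.
\end{lemma}

\begin{proof}
The kernel is $e^{\pi\lambda\bar\mu-\pi\bar\lambda\mu}$. Write
$g(\lambda)e^{\pi\lambda\bar\mu}=\sum a_k\lambda^k$ and expand
$e^{-\pi\bar\lambda\mu}$. The integral of
$\lambda^k\bar\lambda^le^{\pi w|\lambda|^2}$ is $k!\,\pi^{-k}(-w)^{-k-1}$ if
$k=l$, and zero otherwise. So the transform is $-w^{-1}\sum a_k(\mu/w)^k$, which
proves (i).

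Multiplication by $\pi\bar\lambda$ transforms into $-\partial/\partial\mu$.
By (i), the transform of \eqref{eq:dphi} is therefore
$$e^{\pi|\mu|^2/w}\Bigl(-\frac{f'(\mu z/w)}{w}\,\dd z
+\frac{zf'(\mu z/w)+\pi\bar\mu f(\mu z/w)}{w^2}\,\dd w\Bigr).$$
As $J(w,z)=(1/w,z/w)$, this is $-\dd(\phi_{\mu,f}\circ J)$.
\end{proof}

\subsection{The cases $\OO_5$ and $\OO_6$}

Here $D$ is even and $(2)=\fp^2$. Let $\Lambda=\Lambda_\fa$ and
$M=\fp^{-1}\Lambda$. Then $M$ has covolume $\frac12$ and its dual is $2M$. The
form $P=2Q$ is integral on $M$, of discriminant $D$, so $P\bmod4$ is well
defined on $M/2M$. For each of the four classes $\gamma\in M/2M$ put
$$F_\gamma=\sum_{\lambda\in\gamma}\phi_{\lambda,\sigma}.$$
The term $\lambda=0$ equals $z$, and it occurs only in the zero class.

\begin{proposition}\label{prop:even}
{\rm(i)} $F_\gamma\circ R=-F_\gamma$.

{\rm(ii)} A translation in $\Gamma_\infty$ multiplies $\phi_{\lambda,\sigma}$,
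for $0\ne\lambda\in M$, by a fourth root of unity. This root depends only on the
translation and on $P(\lambda)\bmod4$, and not on $\fa$.

{\rm(iii)} $F_\gamma\circ J=-\frac12\sum_{\gamma'}s_{\gamma\gamma'}F_{\gamma'}$,
where $s_{\gamma\gamma'}=-1$ if $\gamma,\gamma'$ are distinct non-zero classes,
and $s_{\gamma\gamma'}=1$ otherwise.
\end{proposition}

\begin{proof}
Part (i) holds because $\sigma$ is odd.

For $T_{(\zeta,m\delta)}\in\Gamma_\infty$ we have $\zeta\in\fp$ by
\eqref{eq:integral}, so $\lambda\zeta\in\Lambda$. By \eqref{eq:transl} the
multiplier is $i^{mP(\lambda)}\varepsilon(\lambda\zeta)$. Now
$\varepsilon(\lambda\zeta)=1$ if and only if $\lambda\zeta\in2\Lambda=\fp^3M$,
that is, if and only if $8$ divides $P(\lambda)|\zeta|^2$. Since $|\zeta|^2$ is
even, (ii) follows.

We have $s_{\gamma\gamma'}=e^{2\pi i[\gamma,\gamma']}$. Poisson summation over a
coset of $2M$ and Lemma \ref{lem:fourier}(ii) show that the two sides of (iii)
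have the same differential. Both vanish on $z=0$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=5$]
Take $\fa=\fp$. Then $M$ is a rescaling of $\OO_5$, and $P$ is the norm. Let
$\gamma,\gamma'$ be the classes of $1$ and $i\sqrt5$, and put
$f=F_\gamma-F_{\gamma'}$. On both classes $P\equiv1\pmod4$. By Proposition
\ref{prop:even}, each element of $\Gamma_\infty$ multiplies $f$ by a fourth root
of unity, and $f\circ J=-f$. So $|f|^2$ is $E_5$-invariant.

The function $f$ is a power series in $e^{\pi w/\delta}$, the exponent of the
term $\lambda$ being $P(\lambda)$. There is just one pair $\pm\lambda$ with
$P(\lambda)=1$, and it contributes the non-zero coefficient
$2\lambda^{-1}\sigma(\lambda z)$. Thus $f$ is not constant. By Lemma
\ref{lem:max}, $E_5$ is not a lattice, so it has infinite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=6$]
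Take $\fa=\fp$ and $\fa=(2)$. The corresponding forms $P$ are $m^2+6n^2$ and
$2m^2+3n^2$. In both cases $P\bmod 4$ is a bijection $M/2M\to\Z/4$ sending $0$
to $0$. Use it to label the two families as $F_j^{(1)}$ and $F_j^{(2)}$, and put
$$f_j=F^{(1)}_j-F^{(2)}_j\qquad(j\in\Z/4).$$
The terms $\lambda=0$ cancel. By Proposition \ref{prop:even}, each element of
$\Gamma_\infty$ multiplies each $f_j$ by a root of unity, and $J$ acts on
$(f_j)$ by the orthogonal matrix $-\frac12(s_{jk})$. Hence $\sum_j|f_j|^2$ is
$E_6$-invariant. Only the first form represents $1$, so $f_1$ is not constant,
as in the previous proof. Lemma \ref{lem:max} applies.
\end{proof}

\subsection{The cases $\OO_{15}$ and $\OO_{23}$}

Now $D\equiv1\pmod8$. On $\Lambda=\Lambda_\fa$ the form $Q=am^2+bmn+cn^2$ has
$b$ odd and $ac$ even. Hence $\varepsilon=(-1)^Q$ is one of the four maps above,
and its theta function $\vartheta$ is even. For $\alpha\in\C^3$ put
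$$F_\alpha=\sum_{\lambda\in\Lambda+\alpha_3}
e^{\pi i[2\lambda-\alpha_3,\,\alpha_1]}\,
\phi_{\lambda,\,U_{-\alpha_2}\vartheta}.$$
The term $\lambda=0$ is present only when $\alpha_3\in\Lambda$. We call it the
\emph{linear term}.

\begin{proposition}\label{prop:odd}
{\rm(i)} $F_{-\alpha}=-F_\alpha$ and $F_\alpha\circ R=F_{R\alpha}$.

{\rm(ii)} For $\mu\in(2\Lambda)^{\oplus3}$, we have
$F_{\alpha+\mu}=e^{\pi i\im\ip{\alpha}{\mu}}F_\alpha$, term by term.

{\rm(iii)} For a translation $T\in\Gamma_\infty$, we have
$F_\alpha\circ T=F_{T^{-1}\alpha}$ once the linear terms are omitted from both
series.

{\rm(iv)} $F_\alpha\circ I_0-F_{S\alpha}$ is constant.
\end{proposition}

\begin{proof}
Part (i) follows from $(U_\mu\vartheta)(-z)=(U_{-\mu}\vartheta)(z)$.

In (ii), the bracket in the exponent changes by
$[\alpha_3,\mu_1]+[\alpha_1,\mu_3]$ modulo $2\Z$. Also
$U_{-\alpha_2-\mu_2}\vartheta=e^{\pi i[\alpha_2,\mu_2]}U_{-\alpha_2}\vartheta$
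by \eqref{eq:heis}. The three brackets add up to $\im\ip{\alpha}{\mu}$.

For (iii), let $T=T_{(\zeta,t)}$ with $t=m\delta$. Then
$$T^{-1}\alpha=(\alpha_1+\bar\zeta\alpha_2+\bar\kappa\alpha_3,\
\alpha_2-\zeta\alpha_3,\ \alpha_3).$$
Write $\lambda=\alpha_3+\nu$ with $\nu\in\Lambda$, so that
$2\lambda-\alpha_3=\lambda+\nu$. Two applications of \eqref{eq:heis} give
$$U_{\lambda\zeta}U_{-\alpha_2}\vartheta=\varepsilon(\nu\zeta)\,
e^{\pi i([\lambda+\nu,\,\bar\zeta\alpha_2]+|\zeta|^2[\alpha_3,\nu])}\,
U_{\zeta\alpha_3-\alpha_2}\vartheta .$$
We also have
$$[\lambda+\nu,\bar\kappa\alpha_3]
=\tfrac t2\bigl(|\lambda|^2-|\nu|^2\bigr)+|\zeta|^2[\alpha_3,\nu].$$
By \eqref{eq:transl}, the terms of index $\lambda\ne0$ in $F_\alpha\circ T$ and
$F_{T^{-1}\alpha}$ therefore differ by the factor
$$e^{\pi it|\nu|^2/2}\varepsilon(\nu\zeta)=(-1)^{(m+|\zeta|^2)Q(\nu)}.$$
This equals $1$ by \eqref{eq:integral}.

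For (iv), we use Poisson summation in the form
$$\sum_{\lambda\in\Lambda+\alpha_3}e^{\pi i[2\lambda-\alpha_3,\alpha_1]}h(\lambda)
=\sum_{\mu\in\Lambda+\alpha_1}e^{\pi i[2\mu-\alpha_1,\alpha_3]}\hat h(\mu).$$
With Lemma \ref{lem:fourier}(ii) it gives
$\dd F_\alpha=-\dd(F_{J\alpha}\circ J)$. Now apply (i), using $I_0=RJ$ and
$S=-JR$.
\end{proof}

Let $\fq$ be a prime ideal of norm $3$, and choose
$\lambda_1\in\fq^{-1}\Lambda\setminus\Lambda$. For $x\in\OO_d^3$ put
$$G_x=F_{2\lambda_1x}.$$
This has no linear term unless $x_3\in\fq$. If $y$ has all its entries in $\fq$,
then Proposition \ref{prop:odd}(ii) gives
\begin{equation}\label{eq:period}
G_{x+y}=e^{4\pi i\,Q(\lambda_1)\,n(x,y)}G_x,\qquad
n(x,y)=\tfrac2\delta\im\ip{x}{y}\in\Z.
\end{equation}
The coset $\Lambda+2\lambda_1$ contains exactly one member of each pair
$\pm\lambda$ in $\fq^{-1}\Lambda\setminus\Lambda$. For $x_1\in\{0,1\}$ we have
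\begin{equation}\label{eq:restrict}
G_{(x_1,0,1)}(w,0)=\vartheta(0)\sum_{\lambda\in\Lambda+2\lambda_1}
\chi_\lambda\,\lambda^{-1}q^{3Q(\lambda)},\qquad q=e^{2\pi w/(3\delta)},
\end{equation}
where the $\chi_\lambda$ are roots of unity.

We shall combine the functions $G_x$ of different lattices into a family of
pluriharmonic functions $u_x$ such that
\begin{equation}\label{eq:family}
u_{-x}=-u_x,\qquad u_x\circ R=u_{Rx},\qquad u_x\circ T=u_{T^{-1}x}
\end{equation}
for all translations $T\in\Gamma_\infty$, and such that
$$k(x)=u_x\circ I_0-u_{Sx}$$
is a constant for each $x$. Since $R$ and $S$ are commuting involutions, these
constants satisfy
\begin{equation}\label{eq:k}
k(-x)=-k(x),\qquad k(Rx)=k(x),\qquad k(Sx)=-k(x).
\end{equation}
In particular $k(x)=0$ when $x_3=-x_1$, because then $Sx=x$. The aim is to make
$k$ vanish identically.

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=15$]
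Here $(3)=\fq^2$. Define $G^{(1)}$ using $\Lambda_\fq$, with $\lambda_1$
corresponding to $1$. Define $G^{(2)}$ using $\Lambda_{(3)}$, with $\lambda_1$
corresponding to $(3+i\sqrt{15})/2$. The values of $Q(\lambda_1)$ are $\frac13$
and $\frac23$, so the two multipliers in \eqref{eq:period} are complex
conjugates. Put
$$X=\{x\in\OO_{15}^3:\ \ip{x}{x}\equiv2\pmod3\},\qquad
u_x=c_1G^{(1)}_x+c_2\overline{G^{(2)}_x}\quad(x\in X),$$
with $c_1,c_2\in\C$. Changing $x$ modulo $\fq$ multiplies $u_x$ by a cube root
of unity. It does the same to $k(x)$, because $n(Sx,Sy)=n(x,y)$.

The set $X$ is invariant under integral unitary matrices. Modulo $\fq$ it is
given by $2x_1x_3+x_2^2=2$, so it consists of the six classes
$$\pm(1,0,1),\qquad\pm(1,1,-1),\qquad\pm(1,-1,-1).$$
None of them has $x_3=0$. So no linear terms occur, and \eqref{eq:family} holds.
By \eqref{eq:k}, $k$ vanishes on the last four classes. The condition
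$k(1,0,1)=0$ is one linear equation, so it has a solution $(c_1,c_2)\ne(0,0)$.
For this solution $k=0$ on $X$, and $\sum_{x\in X\bmod\fq}|u_x|^2$ is
$E_{15}$-invariant.

It remains to show that $u_{(1,0,1)}$ is not constant. Its two summands are
holomorphic and antiholomorphic, so it suffices that neither
$G^{(j)}_{(1,0,1)}$ be constant. For $j=1$, the coefficient of $q$ in
\eqref{eq:restrict} is a single non-zero term. For $j=2$, the coefficient of
$q^2$ has two terms, which come from the pairs $\pm(3+i\sqrt{15})/2$ and
$\pm(3-i\sqrt{15})/2$. The ratio of these numbers is not a root of unity, so the
two terms do not cancel. Lemma \ref{lem:max} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=23$]
Put $\omega=(1+i\sqrt{23})/2$ and $\fq=(3,\omega)$, so that $(3)=\fq\bar\fq$
with $\fq\neq\bar\fq$. Let $\fb_1=\OO_{23}$, $\fb_2=\fq$ and $\fb_3=\bar\fq$.
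Define $G^{(j)}$ using $\Lambda=\Lambda_{\fq\fb_j}$ and some
$\lambda_1\in\bar\fq\fq^{-1}\Lambda\setminus\Lambda$. Then $Q(\lambda_1)\in\Z$.
By \eqref{eq:period}, $G^{(j)}_x$ depends only on the class of $x$ in
$(\OO_{23}/\fq)^3$, which we identify with $\{0,1,-1\}^3$.

The linear term of $G_x^{(j)}$ occurs when $x_3=0$. Since $\vartheta$ is even,
it equals $\ell_jx_2z$ for a constant $\ell_j$. Define $\beta(x)=x_1$ if
$x_2=x_3=0$, and $\beta(x)=0$ otherwise. The functions $x_3$ and $\beta$ are
odd, and they are invariant under $R$ and all translations. For
$c_1,c_2,c_3\in\C$ and $b_1,b_2\in\mathbb{R}$, put
$$u_x=\re\sum_{j=1}^3c_jG^{(j)}_x+b_1x_3+b_2\beta(x).$$
Impose the conditions
$$\sum_jc_j\ell_j=0,\qquad k(1,0,0)=k(1,1,0)=k(1,0,1)=k(1,1,1)=0 .$$
The first removes the linear terms, so \eqref{eq:family} holds. Every $x$ with
$x_3\ne-x_1$ is equivalent under $\langle-1,R,S\rangle$ to one of the four
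listed vectors. So the other conditions give $k=0$, by \eqref{eq:k}. Hence
$\sum_xu_x^2$ is $E_{23}$-invariant.

As $k$ is real, we have imposed six real linear conditions on eight real
unknowns. So there is a non-zero solution. If all $c_j$ were zero, then
$k(1,1,0)=b_1$ and $k(1,0,0)=b_1+b_2$ would force $b_1=b_2=0$. Thus some
$c_j\neq0$.

Finally consider the three series \eqref{eq:restrict} with $x_1=0$. The $j$th
has one term, of exponent $|\xi|^2/N\fb_j$, for each pair
$\pm\xi\in\fb_j\setminus\fq\fb_j$. The ring $\OO_{23}$ has no element of norm
$3$. Its elements of norm $6$ are $\pm\omega,\pm\bar\omega$, and those of norm
$9$ are $\pm3$. It follows that $q$ occurs only in the first series, that $q^3$
occurs in the second but not in the third, and that $q^2$ occurs in the third.
So the three series are linearly independent modulo constants. Hence
$u_{(0,0,1)}$ is not constant, and Lemma \ref{lem:max} applies.
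\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Higher dimensions}

In dimension $n$, the middle coordinate lies in $\C^{n-1}$ with its standard
Hermitian form. Each element of $\Gamma_\infty$ is a translation satisfying
\eqref{eq:integral}, composed with a rotation of $z$ by a monomial matrix whose
non-zero entries are units.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
In case (i) the rotations are real, so they lie in $H_\infty$. Write
$\zeta=x+iy$ with $x,y\in\mathbb{R}^{n-1}$. As in \eqref{eq:slab}, every real
ball lies in
$$\{|y|<\sqrt2,\ |t+2x\cdot y|<2\sqrt2\}.$$
A translation outside $H_\infty$ either moves $y$ by at least
$\delta/2>2\sqrt2$, or changes $t+2x\cdot y$ by at least $\delta>4\sqrt2$. So
the conclusion of Proposition \ref{prop:disjoint} holds. The argument of Section
\ref{sec:large} shows that the orbit of $q_\infty$ under
$\langle\Gamma_\infty,H\rangle\supset E_{n,d}$ misses $\Omega$.

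In cases (ii) and (iii), let $r$ be the number of units of $\OO_d$. Then
$k=n-1-r\ge1$. Take $\Lambda=\Lambda_{\OO_d}$. Since $2$ is inert, $(-1)^Q$
equals $-1$ on $\Lambda\setminus2\Lambda$, so its theta function is $\sigma$. By
uniqueness, $\sigma(uz)=u\sigma(z)$ for every unit $u$. Put
$$F(w,z)=\sum_{0\ne\lambda\in\Lambda}\lambda^{-k}
\sigma(\lambda z_1)\cdots\sigma(\lambda z_{n-1})\,e^{\pi|\lambda|^2w}.$$
The $r$ shortest vectors contribute equal terms, so $F\ne0$. Rotations multiply
$F$ by units. As in \eqref{eq:transl}, the translation $T_{(\zeta,m\delta)}$
multiplies the term $\lambda$ by $(-1)^{(m+|\zeta|^2)Q(\lambda)}=1$.

The function $\lambda^{-k}\prod_j\sigma(\lambda z_j)$ is entire in $\lambda$ and
vanishes at $0$. Poisson summation and Lemma \ref{lem:fourier}(i) give
$F(w,z)=-w^{k-1}F(1/w,z/w)$. The height $h=-2\re w-|z|^2$ is
$\Gamma_\infty$-invariant and satisfies $h\circ J=h/|w|^2$. Hence
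$\psi=|F|^2h^{1-k}$ is $E_{n,d}$-invariant. Since $-\log h$ is convex and
$k\ge1$, the function $\log\psi$ is plurisubharmonic, and so is $\psi$. It
vanishes on $z=0$ but not identically. Lemma \ref{lem:max} applies.
\end{proof}

\end{document}
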